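# Curved Yang-Mills-Higgs gauge theories without a choice of splitting

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the main results of S.-R. Fischer's thesis on curved Yang-Mills-Higgs gauge theories (**CYMH GTs**):

- The field redefinition preserves the compatibility conditions, the Lagrangian and its gauge invariance, and it is an equivalence relation. We prove this for every Lie algebroid $E$ by means of one bracket on $\mathrm TN\oplus E$. The bracket need not be a Lie bracket: the Jacobi identity is only needed when one argument lies in $E$.
- For Lie algebra bundles and tangent bundles the connection can be made flat locally, but in general not globally. Here we need neither the extension theory of Lie algebroids nor the integration of Lie algebras.

## 1 Introduction

The gauge theories of Kotov and Strobl [2] are built from the following data:

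- a spacetime $M$ with Hodge star $*$;
- a Lie algebroid $E\to N$ with anchor $\rho$;
- a connection $\nabla$ on $E$ and a form $\zeta\in\Omega^2(N;E)$;
- a fibre metric $\kappa$ on $E$, a Riemannian metric $g$ on $N$, and a potential $V\in C^\infty(N)$.

For $\mu,\nu\in\Gamma(E)$ and $X\in\mathfrak X(N)$, the **basic connection** and the **basic curvature** are
$$\nabla^{\rm bas}_\mu\nu=[\mu,\nu]+\nabla_{\rho\nu}\mu,\qquad \nabla^{\rm bas}_\mu X=[\rho\mu,X]+\rho\nabla_X\mu,$$
$$R^{\rm bas}_\nabla(\mu,\nu)X=\nabla_X[\mu,\nu]-[\nabla_X\mu,\nu]-[\mu,\nabla_X\nu]-\nabla_{\nabla^{\rm bas}_\nu X}\mu+\nabla_{\nabla^{\rm bas}_\mu X}\nu .$$

**Definition 1.1 (CYMH GT, [2], [1, §4.7]).** The data form a **CYMH GT** if the following **compatibility conditions** hold:

- (C1) $R^{\rm bas}_\nabla=0$;
- (C2) $R_\nabla(X,Y)\mu+(\nabla^{\rm bas}_\mu\zeta)(X,Y)=0$ for all $X,Y,\mu$;
- (C3) $\nabla^{\rm bas}\kappa=0$ and $\nabla^{\rm bas}g=0$;
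- (C4) $\mathrm dV\circ\rho=0$.

It is **pre-classical** if $\nabla$ is flat, and **classical** if also $\zeta=0$.

The space of fields $\mathfrak M$ consists of the pairs of $\Phi\in C^\infty(M;N)$ and $A\in\Omega^1(M;\Phi^*E)$. Put $t(\mu,\nu)=\nabla_{\rho\mu}\nu-\nabla_{\rho\nu}\mu-[\mu,\nu]$. The minimal coupling, the field strength and the Lagrangian are
$$
\begin{aligned}
\mathfrak D&=\mathrm D\Phi-\rho A,\\
G(S,T)&=(\mathrm d^{\Phi^*\nabla}A)(S,T)-t(AS,AT)+\zeta(\mathfrak DS,\mathfrak DT),\\
\mathfrak L&=-\tfrac12\kappa(G\stackrel{\wedge}{,}*G)+g(\mathfrak D\stackrel{\wedge}{,}*\mathfrak D)-*(V\circ\Phi),
\end{aligned}
$$
where $S,T\in\mathfrak X(M)$. A gauge parameter $\varepsilon$ assigns a section of $\Phi^*E$ to each $(\Phi,A)$. It defines a vector field $\Psi_\varepsilon$ on $\mathfrak M$, given in coordinates on $N$ and a frame $(e_a)$ of $E$ by
$$\Psi_\varepsilon\Phi^i=-(\rho\varepsilon)^i,\qquad \Psi_\varepsilon A^a=-\mathrm d\varepsilon^a+\varepsilon^b\bigl(A^c[e_b,e_c]-\nabla_{\mathfrak D}e_b\bigr)^a. \tag{1.1}$$
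The **infinitesimal gauge transformation** $\delta_\varepsilon$ acts as $\Psi_\varepsilon$ on scalar-valued functionals. On $E$-valued functionals it is
$$\delta_\varepsilon(L^ae_a)=\Psi_\varepsilon(L^a)\,e_a-L^a\,\nabla^{\rm bas}_\varepsilon e_a,$$
and likewise on $\mathrm TN$-valued ones.

**Definition 1.2 (Field redefinition, [1, §4.5 and §4.7]).** Let $\lambda\in\Omega^1(N;E)$ be such that $\Lambda=1-\lambda\rho$ is invertible. Equivalently, $\widehat\Lambda=1-\rho\lambda$ is invertible; its inverse is $1+\rho\Lambda^{-1}\lambda$. The **field redefinition** by $\lambda$ keeps $\Phi$ and $V$, and sets
$$\widetilde A=A+\lambda\mathfrak D,\qquad \widetilde\kappa=\kappa(\Lambda^{-1}\cdot,\Lambda^{-1}\cdot),\qquad \widetilde g=g(\widehat\Lambda^{-1}\cdot,\widehat\Lambda^{-1}\cdot),$$
$$\widetilde\nabla_X\mu=\nabla_X\mu+\Lambda\nabla^{\rm bas}_\mu(\Lambda^{-1}\lambda X)-\lambda\nabla^{\rm bas}_\mu X, \tag{1.2}$$
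$$\widetilde\zeta(\widehat\Lambda X,\widehat\Lambda Y)=\Lambda\zeta(X,Y)-(\mathrm d^\nabla\lambda)(X,Y)-\lambda\bigl(\nabla^{\rm bas}_{\lambda X}Y-\nabla^{\rm bas}_{\lambda Y}X\bigr)+[\lambda X,\lambda Y]. \tag{1.3}$$

We regard $A\mapsto\widetilde A$ as a change of coordinates on $\mathfrak M$. A tilde on any other quantity means that it is built from the new data. The main theorem is the following.

**Theorem 1.3 (Invariance under the field redefinition, [1, §4.3 and §4.7]).** *Let a CYMH GT be given.*

1. *Each of its field redefinitions is a CYMH GT.*
2. *Redefining by $\lambda$ and then by $\lambda'$ is the same as redefining by $\lambda+\lambda'-\lambda'\rho\lambda$. The field redefinition is an equivalence relation.*
3. *We have $\widetilde{\mathfrak D}=\widehat\Lambda\mathfrak D$, $\widetilde G=\Lambda G$, $\widetilde{\mathfrak L}=\mathfrak L$ and $\widetilde\Psi_\varepsilon=\Psi_\varepsilon$.*
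4. *We have $\delta_\varepsilon\mathfrak D=0$, $\delta_\varepsilon G=0$ and $\delta_\varepsilon\mathfrak L=\widetilde\delta_\varepsilon\widetilde{\mathfrak L}=0$. Moreover, (C1) alone implies $[\Psi_\varepsilon,\Psi_\vartheta]=-\Psi_{\Delta(\varepsilon,\vartheta)}$, where $\Delta$ is the Lie bracket*
$$\Delta(\varepsilon,\vartheta)=(\Psi_\vartheta\varepsilon^a-\Psi_\varepsilon\vartheta^a)\,e_a+\varepsilon^a\vartheta^b[e_a,e_b].$$

The thesis then asks which equivalence classes contain a (pre-)classical theory. We prove its answers, too. For a Lie algebra bundle (**LAB**), $Z(E)$ denotes the bundle of centres.

**Theorem 1.4 (Existence of (pre-)classical representatives, [1, Chapter 5]).**

1. *For a CYMH GT on an LAB, $\mathrm d^\nabla\zeta$ is a closed $Z(E)$-valued form which is invariant under field redefinitions, and*
$$\mathrm d^{\Phi^*\nabla}G+[A\stackrel{\wedge}{,}G]=\Phi^!(\mathrm d^\nabla\zeta).$$
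*If its class $\mathrm{Obs}\in H^3(N;Z(E))$ is non-zero, no representative is pre-classical. If $\mathrm d^\nabla\zeta\neq0$, none is classical. The latter occurs on $N\times\mathfrak g$ whenever $\dim N\ge3$ and $\mathfrak g$ has a non-zero centre and an $\mathrm{ad}$-invariant scalar product.*
2. *Every CYMH GT on an LAB over a contractible manifold has a pre-classical representative. The adjoint bundle of the Hopf fibration $\mathbb S^7\to\mathbb S^4$ admits CYMH GTs, all with $\mathrm{Obs}=0$, and none is pre-classical.*
3. *Every CYMH GT on $E=\mathrm T\mathbb R^n$ has a pre-classical representative. $E=\mathrm T\mathbb S^7$ admits CYMH GTs, and none is pre-classical.*
4. *The direct product of CYMH GTs on $\mathrm T\mathbb R^n$ and on an LAB over a contractible manifold has a pre-classical representative.*

In [1], Theorem 1.3 is obtained by inserting Definition 1.2 into each tensor in turn. The longest of these calculations, the one for $R_{\widetilde\nabla}$, is only outlined there. Gauge invariance and closure go back to the component calculations of [2, 9]. The proof of Theorem 1.4 in [1] quotes Mackenzie's theory of extensions, including his theorem on contractible bases [3, Theorem 8.2.1]. It also quotes a characterization of compact simply connected Lie groups, and the fact that $\mathbb S^7$ is not one. Later, [6] treated field redefinitions for Lie group bundles, and [4] interpreted (C1) and (C2) as adjustments.

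The closest work is Fischer's [5]. The bracket of Section 2 is his. He shows that it is a Lie bracket under (C1), (C2) and a further condition called strictness. He also announces, for a sequel, that field redefinitions are the changes of splitting of these Lie algebroids. For LABs both ideas are due to Mackenzie [3, Chapter 7]. Strictness cannot be assumed in Theorem 1.3: for LABs it means $\mathrm d^\nabla\zeta=0$, which excludes the examples of Theorem 1.4(1).

Our simplification comes from using the bracket for arbitrary $(\nabla,\zeta)$ and expressing the whole theory through it. In Section 2, (C1) and (C2) appear as two components of its Jacobiator. In Section 3, the field strength and the gauge transformations appear as brackets. None of these descriptions mentions a splitting, so no curvature or field strength has to be transformed. Gauge invariance, closure and the Bianchi identity become three cases of one Jacobi identity. Section 4 proves Theorem 1.4.

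### 1.1 Notation and conventions

- We use $\mu,\nu,\sigma\in\Gamma(E)$, $X,Y,Z\in\mathfrak X(N)$, $S,T\in\mathfrak X(M)$, and the sum convention.
- $\Phi^!$ is the pullback of forms. Pullbacks of sections along $\Phi$, or along $\mathrm{ev}:M\times\mathfrak M\to N$, $(p,\Phi,A)\mapsto\Phi(p)$, are not denoted.
- As in [1], $\mathfrak M$ is treated as a manifold whose coordinates are the values of $\Phi^i$ and $A^a$. We only use that its vector fields obey the chain rule, commute with those of $M$, and are determined by their action on these coordinates.
- $\kappa$ may have any signature. In examples we take $V=0$.

## 2 Envelopes of Lie algebroids

**Definition 2.1 (Envelopes and splittings).** An **envelope** of $E$ is a vector bundle $\mathcal E\supset E$ with a bundle map $\pi:\mathcal E\to\mathrm TN$ and an antisymmetric $\mathbb R$-bilinear bracket on $\Gamma(\mathcal E)$. These extend the anchor and the bracket of $E$, and satisfy
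$$[u,fv]=f[u,v]+(\pi u)(f)\,v,\qquad \pi[u,v]=[\pi u,\pi v].$$
A **splitting** is a bundle map $\chi:\mathrm TN\to\mathcal E$ with $\pi\chi=1$ and $\mathcal E=\chi(\mathrm TN)\oplus E$.

Thus $\mathcal E$ is an almost Lie algebroid, as for example in [10]. Put $K=\ker\pi$. The Jacobiator
$$J(u,v,w)=[u,[v,w]]-[[u,v],w]-[v,[u,w]]$$
is alternating and has values in $K$. It is a tensor, because the Leibniz rule gives
$$J(u,v,fw)-fJ(u,v,w)=\bigl([\pi u,\pi v]-\pi[u,v]\bigr)(f)\,w=0 .$$

Given a splitting, write $u=\chi(qu)+\omega u$ with $q:\mathcal E\to\mathrm TN$ and $\omega:\mathcal E\to E$. Then
$$\pi=q+\rho\omega .$$
Hence $\omega:K\to E$ is an isomorphism, with inverse $k=1-\chi\rho$. By the Leibniz rule and $\omega\chi=0$, the splitting induces a connection and a 2-form,
$$\nabla_X\mu=\omega[\chi X,\mu],\qquad \zeta(X,Y)=\omega[\chi X,\chi Y]. \tag{2.1}$$

**Lemma 2.2 (The bracket in a splitting, cf. [5]).** *In every envelope with a splitting,*
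$$[\mu,\chi X]=\chi\nabla^{\rm bas}_\mu X-\nabla_X\mu,\qquad [\chi X,\chi Y]=\chi[X,Y]+k\zeta(X,Y), \tag{2.2}$$
$$q[\mu,u]=\nabla^{\rm bas}_\mu(qu),\qquad [\mu,k\nu]=k\nabla^{\rm bas}_\mu\nu . \tag{2.3}$$
*Every pair $(\nabla,\zeta)$ is induced by an envelope with a splitting.*

*Proof.* An element of $\mathcal E$ is determined by its images under $\omega$ and $\pi$. In (2.2) the images under $\omega$ agree by (2.1), and those under $\pi$ agree because $\pi$ preserves brackets. The first equation of (2.3) follows, since $[\mu,\omega u]\in\Gamma(E)$. For the second, $[\mu,k\nu]$ lies in $K$ and $\omega[\mu,k\nu]=[\mu,\nu]+\nabla_{\rho\nu}\mu$.

Given $(\nabla,\zeta)$, let $\mathcal E=\mathrm TN\oplus E$, let $\chi$ be the inclusion, and put $\pi=q+\rho\omega$. Extend the bracket of $E$ by (2.2). The Leibniz rule holds because $\nabla$ is a connection, $\nabla^{\rm bas}$ is an $E$-connection and $\zeta$ is a tensor. Applying $\pi$ to (2.2) gives $[\rho\mu,X]$ and $[X,Y]$, as required. ∎

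We encode the metrics by $\kappa_K=\kappa(\omega\cdot,\omega\cdot)$ on $K$ and $g_{\mathcal E}=g(q\cdot,q\cdot)$ on $\mathcal E$. A bilinear form $\beta$ on $K$ or $\mathcal E$ is **$E$-invariant** if
$$(\rho\mu)\bigl(\beta(u,v)\bigr)=\beta([\mu,u],v)+\beta(u,[\mu,v]).$$

**Proposition 2.3 (Compatibility conditions without a splitting).** *In every envelope with a splitting:*

- *(C1) is equivalent to $J(E,E,\mathcal E)=0$;*
- *(C1) and (C2) together are equivalent to $J(E,\mathcal E,\mathcal E)=0$;*
- *(C3) is equivalent to the $E$-invariance of $\kappa_K$ and $g_{\mathcal E}$.*

*Proof.* The last statement is (2.3). For the others, $J$ vanishes on three sections of $E$ and is determined by $\omega J$. We read off the three terms of $\omega J$ from Lemma 2.2:
$$
\begin{aligned}
\omega J(\mu,\nu,\chi X)&=\bigl(-\nabla_{\nabla^{\rm bas}_\nu X}\mu-[\mu,\nabla_X\nu]\bigr)+\nabla_X[\mu,\nu]+\bigl(\nabla_{\nabla^{\rm bas}_\mu X}\nu+[\nu,\nabla_X\mu]\bigr)\\
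&=R^{\rm bas}_\nabla(\mu,\nu)X,\\[4pt]
\omega J(\mu,\chi X,\chi Y)&=\bigl(\nabla^{\rm bas}_\mu(\zeta(X,Y))-\nabla_{[X,Y]}\mu\bigr)-\bigl(\zeta(\nabla^{\rm bas}_\mu X,Y)+\nabla_Y\nabla_X\mu\bigr)\\
&\qquad-\bigl(\zeta(X,\nabla^{\rm bas}_\mu Y)-\nabla_X\nabla_Y\mu\bigr)\\
&=R_\nabla(X,Y)\mu+(\nabla^{\rm bas}_\mu\zeta)(X,Y).\qquad ∎
\end{aligned}
$$

## 3 Gauge theory on an envelope

Fix an envelope $\mathcal E$ and a splitting $\chi$ which induce the given $(\nabla,\zeta)$.

### 3.1 Field redefinition

**Proposition 3.1 (Field redefinition as a change of splitting).** *For $\lambda$ as in Definition 1.2, $\widetilde\chi=(\chi-\lambda)\widehat\Lambda^{-1}$ is a splitting of $\mathcal E$, with*
$$\widetilde q=\widehat\Lambda q,\qquad \widetilde\omega=\omega+\lambda q,\qquad \widetilde\omega|_K=\Lambda\,\omega|_K . \tag{3.1}$$
*It induces $(\widetilde\nabla,\widetilde\zeta)$, and in it $\widetilde\kappa$ and $\widetilde g$ are encoded by the same forms $\kappa_K$ and $g_{\mathcal E}$.*

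*Proof.* We have $\pi\widetilde\chi=1$ and $u=\widetilde\chi(\widehat\Lambda qu)+(\omega u+\lambda qu)$. So $\widetilde\chi$ is a splitting, and (3.1) holds because $q=-\rho\omega$ on $K$. The statement about the metrics follows from (3.1).

Replace $X$ by $\widehat\Lambda X$ in (1.2), and use $\lambda\widehat\Lambda=\Lambda\lambda$ and $\nabla^{\rm bas}_\mu\circ\rho=\rho\circ\nabla^{\rm bas}_\mu$. This gives
$$\widetilde\nabla_{\widehat\Lambda X}\mu=\nabla_{\widehat\Lambda X}\mu+\nabla^{\rm bas}_\mu(\lambda X)-\lambda\nabla^{\rm bas}_\mu X=\nabla_X\mu-[\lambda X,\mu]-\lambda\nabla^{\rm bas}_\mu X. \tag{3.2}$$
By (2.2), the right-hand side is $\widetilde\omega[\chi X-\lambda X,\mu]$, as claimed. Likewise
$$
\begin{aligned}
\widetilde\omega[\chi X-\lambda X,\chi Y-\lambda Y]&=\lambda[X,Y]+\Lambda\zeta(X,Y)+\bigl(\lambda\nabla^{\rm bas}_{\lambda Y}X-\nabla_X(\lambda Y)\bigr)\\
&\qquad-\bigl(\lambda\nabla^{\rm bas}_{\lambda X}Y-\nabla_Y(\lambda X)\bigr)+[\lambda X,\lambda Y],
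\end{aligned}
$$
which is the right-hand side of (1.3). ∎

*Proof of Theorem 1.3(1) and (2).* The field redefinition changes neither $J$, $\kappa_K$, $g_{\mathcal E}$ nor (C4). So (1) follows from Proposition 2.3.

A splitting is determined by $\omega$, as the inverse of $\pi|_{\ker\omega}$. Two successive redefinitions replace $\omega$ by
$$\omega+\lambda q+\lambda'\widetilde q=\omega+(\lambda+\lambda'\widehat\Lambda)q .$$
The parameter $\lambda+\lambda'\widehat\Lambda$ is admissible, since $1-\rho(\lambda+\lambda'\widehat\Lambda)=(1-\rho\lambda')\widehat\Lambda$. The identity is given by $\lambda=0$. The inverse is given by $\lambda'=-\lambda\widehat\Lambda^{-1}$, for which $1-\rho\lambda'=\widehat\Lambda^{-1}$. ∎

### 3.2 Physical quantities

A **lift** is a pair $(U,\xi)$ of a vector field $U$ on $M\times\mathfrak M$ and a section $\xi$ of $\mathrm{ev}^*\mathcal E$ with $\pi\xi=\mathrm{D\,ev}(U)$. For two lifts, write locally $\xi=\xi^mu_m$ and $\eta=\eta^nv_n$ with $u_m,v_n\in\Gamma(\mathcal E)$, and put
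$$[(U,\xi),(W,\eta)]=\bigl([U,W],\ U(\eta^n)v_n-W(\xi^m)u_m+\xi^m\eta^n[u_m,v_n]\bigr). \tag{3.3}$$

**Lemma 3.2 (Jacobi identity for lifts, variation of the pullback construction in [7]).** *The right-hand side of (3.3) is a lift and does not depend on the decompositions. The Jacobiator of three lifts $(U_i,\xi_i)$ is $(0,J(\xi_1,\xi_2,\xi_3))$.*

*Proof.* For $\alpha\in\Gamma(\mathcal E^*)$, the expression
$$\mathrm d\alpha(u,v)=(\pi u)(\alpha(v))-(\pi v)(\alpha(u))-\alpha([u,v])$$
is a tensor. By the chain rule, $\alpha$ maps the second component of (3.3) to
$$U(\alpha(\eta))-W(\alpha(\xi))-\mathrm d\alpha(\xi,\eta),$$
which involves no decomposition. For $\alpha=\mathrm df\circ\pi$ we have $\mathrm d\alpha=0$, so this value is $[U,W](f\circ\mathrm{ev})$. Hence (3.3) is a lift.

Now fix a frame $(u_m)$, let vector fields act on components, and put $C(\xi,\eta)=\xi^m\eta^n[u_m,u_n]$. The second component of $[(U_1,\xi_1),[(U_2,\xi_2),(U_3,\xi_3)]]$ is
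$$
\begin{aligned}
&U_1(U_2\xi_3-U_3\xi_2)-[U_2,U_3]\xi_1\\
&+C(U_1\xi_2,\xi_3)+C(\xi_2,U_1\xi_3)+C(\xi_1,U_2\xi_3-U_3\xi_2)\\
&+\xi_1^l\xi_2^m\xi_3^n\,[u_l,[u_m,u_n]].
\end{aligned}
$$
In the cyclic sum the first line cancels, the second cancels by the antisymmetry of $C$, and the third gives $J(\xi_1,\xi_2,\xi_3)$. ∎

We combine the fields into
$$B=\chi\mathfrak D+A\in\Omega^1(M;\Phi^*\mathcal E).$$
This is the unique form with $\pi B=\mathrm D\Phi$ and $\omega B=A$. By (3.1) we have $\widetilde\omega B=\widetilde A$, so **the field redefinition does not change $B$**. We will use the lifts
$$\widehat S=(S,BS),\qquad \widehat\varepsilon=(\Psi_\varepsilon,-\varepsilon).$$

**Proposition 3.3 (Field strength and gauge transformations as brackets).** *Without any compatibility condition, the following hold.*

1. $[\widehat S,\widehat T]-\widehat{[S,T]}=(0,kG(S,T))$.
2. *$\Psi_\varepsilon$ is the unique vector field $\Psi$ on $\mathfrak M$ for which $(\Psi,-\varepsilon)$ is a lift commuting with every $\widehat S$. Moreover, $\delta_\varepsilon\mathfrak D=0$.*
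3. *$[\widehat\varepsilon,(0,kL)]=(0,k\,\delta_\varepsilon L)$ for all $L\in\Gamma(\mathrm{ev}^*E)$.*

*Proof.* We insert $B=\mathfrak D^i\chi(\partial_i)+A^ae_a$ into (3.3). In a lift of the form $(0,\xi)$, the section $\xi$ has values in $K$, so $\xi=k\omega\xi$.

• The left-hand side of (1) is such a lift. By (2.1),
$$\omega\xi=\mathrm dA^a(S,T)e_a+A^a(T)\nabla_{\mathfrak DS}e_a-A^a(S)\nabla_{\mathfrak DT}e_a+A^a(S)A^b(T)[e_a,e_b]+\zeta(\mathfrak DS,\mathfrak DT).$$
Substituting $\mathfrak D=\mathrm D\Phi-\rho A$ in the second and third term gives $G(S,T)$.

• The pair $(\Psi,-\varepsilon)$ is a lift if and only if $\Psi$ satisfies the first equation of (1.1). Since $[\Psi,S]=0$, its bracket with $\widehat S$ then has the form $(0,\xi)$, with
$$
\begin{aligned}
\omega\xi&=(\Psi A^a+\mathrm d\varepsilon^a)(S)\,e_a-\varepsilon^b\bigl(A^c(S)[e_b,e_c]-\nabla_{\mathfrak DS}e_b\bigr),\\
q\xi&=\Psi(\mathfrak D^iS)\,\partial_i-(\mathfrak D^iS)\,\nabla^{\rm bas}_\varepsilon\partial_i .
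\end{aligned}
$$
So $\xi=0$ for all $S$ if and only if the second equation of (1.1) holds. In that case $q\xi=0$ reads $\delta_\varepsilon\mathfrak D=0$.

• Statement (3) follows from (3.3) and (2.3), using $kL=L^a\,ke_a$. ∎

*Proof of Theorem 1.3(3).* Proposition 3.3 describes $kG$ and $\Psi_\varepsilon$ in terms of $B$ and the bracket of $\mathcal E$. So both are the same for $\chi$ and $\widetilde\chi$. By (3.1), $\widetilde G=\widetilde\omega kG=\Lambda G$ and $\widetilde{\mathfrak D}=\widetilde qB=\widehat\Lambda\mathfrak D$. The definitions of $\widetilde\kappa$ and $\widetilde g$ now give $\widetilde{\mathfrak L}=\mathfrak L$. ∎

### 3.3 Infinitesimal gauge invariance

*Proof of Theorem 1.3(4).*

• Apply Lemma 3.2 to $\widehat\varepsilon,\widehat S,\widehat T$. The lift $\widehat\varepsilon$ commutes with $\widehat S$, $\widehat T$ and $\widehat{[S,T]}$, so Propositions 3.3 and 2.3 give
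$$k\,\delta_\varepsilon G(S,T)=-J(\varepsilon,BS,BT)=0 .$$
We already know that $\delta_\varepsilon\mathfrak D=0$. By (C3),
$$\Psi_\varepsilon\bigl(\kappa(L,L')\bigr)=\kappa(\delta_\varepsilon L,L')+\kappa(L,\delta_\varepsilon L'),$$
and likewise for $g$. By (C4), $\Psi_\varepsilon(V\circ\Phi)=0$. Since $*$ does not depend on the fields, $\delta_\varepsilon\mathfrak L=0$. Part (3) then gives $\widetilde\delta_\varepsilon\widetilde{\mathfrak L}=0$.

• By (3.3), $[\widehat\varepsilon,\widehat\vartheta]=([\Psi_\varepsilon,\Psi_\vartheta],\Delta(\varepsilon,\vartheta))$. Under (C1) we have $J(\varepsilon,\vartheta,BS)=0$, so this lift commutes with every $\widehat S$ by Lemma 3.2. The uniqueness in Proposition 3.3(2) gives
$$[\widehat\varepsilon,\widehat\vartheta]=-\widehat{\Delta(\varepsilon,\vartheta)}.$$
The first component is the closure relation. The Jacobi identity of $\Delta$ follows from Lemma 3.2, applied to three gauge parameters. ∎

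## 4 Obstructions

### 4.1 Lie algebra bundles

Here $\rho=0$, so $K=E$ and $q=\pi$. Condition (C1) says that $\nabla$ is a derivation of the fibre bracket, and (C2) says that $R_\nabla=\mathrm{ad}\circ\zeta$. Condition (C3) only asks that $\kappa$ is $\mathrm{ad}$-invariant. By (3.2), $\widetilde\nabla=\nabla-\mathrm{ad}\circ\lambda$.

**Remarks 4.1.**

• In [1], the classes of such $\nabla$ modulo $\mathrm{ad}\circ\lambda$ are described as pairings, which are Mackenzie's couplings, and $\mathrm{Obs}$ is his obstruction class [3, §7.2]. It depends only on the pairing: it is invariant under field redefinitions, and two choices of $\zeta$ for one $\nabla$ differ by a $Z(E)$-valued form.

• A pairing together with an $\mathrm{ad}$-invariant fibre metric gives a CYMH GT. If the fibre has a positive definite $\mathrm{ad}$-invariant scalar product, a partition of unity provides such a metric. In that case $E=Z(E)\oplus[E,E]$ with parallel summands, and one may choose $\zeta$ in $[E,E]$, which forces $\mathrm d^\nabla\zeta=0$. So $\mathrm{Obs}\ne0$ requires an indefinite $\kappa$.

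*Proof of Theorem 1.4(1).*

• By (2.2), $J(\chi X,\chi Y,\chi Z)$ is the cyclic sum of $\nabla_X(\zeta(Y,Z))+\zeta(X,[Y,Z])$. Since $J(E,\mathcal E,\mathcal E)=0$, we get
$$J(u,v,w)=(\mathrm d^\nabla\zeta)(\pi u,\pi v,\pi w).$$
Hence $\mathrm d^\nabla\zeta$ does not depend on the splitting. By (3.3),
$$[\widehat S,(0,L)]=\bigl(0,\ (\Phi^*\nabla)_SL+[AS,L]\bigr).$$
So the Bianchi identity is Lemma 3.2 for the lifts of three coordinate vector fields of $M$.

• The connection $\nabla$ preserves $Z(E)$ and is flat on it, and field redefinitions do not change this restriction. It defines $H^\bullet(N;Z(E))$. The form $\mathrm d^\nabla\zeta$ is central and closed, because
$$\mathrm{ad}\circ\mathrm d^\nabla\zeta=\mathrm d^\nabla R_\nabla=0,\qquad \mathrm d^\nabla\mathrm d^\nabla\zeta=[\zeta\stackrel{\wedge}{,}\zeta]=0 .$$
If $\widetilde\nabla$ is flat, then $\widetilde\zeta$ is central, so $\mathrm d^\nabla\zeta=\mathrm d^{\widetilde\nabla}\widetilde\zeta$ is exact. If $\widetilde\zeta=0$, then $\mathrm d^\nabla\zeta=0$.

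• On $N\times\mathfrak g$ take the trivial connection and $\zeta=\beta\otimes z$, where $z\ne0$ is central and $\beta\in\Omega^2(N)$ is not closed. This is a CYMH GT with $\mathrm d^\nabla\zeta\neq0$. ∎

Over a contractible base, the classical radial gauge argument (compare [11]) gives $\lambda$ explicitly.

*Proof of Theorem 1.4(2).*

• Let $h:N\times[0,1]\to N$ be a smooth homotopy from a constant map $x_0$ to the identity, with parameter $s$. Over $s=0$, the bundle $h^*E$ is $N\times E_{x_0}$ with the trivial connection. Extend this trivialization by parallel transport along $s$, which preserves brackets by (C1). Then $h^*\nabla=\mathrm d+\Gamma_s$, where $\Gamma_s$ has no $\mathrm ds$-component and $\Gamma_0=0$. By (C2),
$$\partial_s\Gamma_s(X)=R_{h^*\nabla}(\partial_s,X)=\mathrm{ad}\bigl((h^!\zeta)(\partial_s,X)\bigr).$$
In this trivialization put
$$\lambda(X)=\int_0^1(h^!\zeta)(\partial_s,X)\,\mathrm ds .$$
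Then $\Gamma_1=\mathrm{ad}\circ\lambda$. Over $s=1$ we conclude that $\widetilde\nabla=\nabla-\mathrm{ad}\circ\lambda=\mathrm d$, which is flat.

• The Hopf example is Mackenzie's [3, Example 7.3.20]. A principal connection induces $\nabla$ on the adjoint bundle $E$. Take its curvature as $\zeta$, the negative Killing form as $\kappa$, and any $g$. This is a CYMH GT, and $Z(E)=0$.

A flat connection would trivialize $E$, because $\mathbb S^4$ is simply connected. But the clutching map of $E$ is the covering $\mathrm{Ad}:\mathbb S^3\to\mathrm{SO}(3)$. It is not null-homotopic, since a null-homotopy would lift to one of the identity of $\mathbb S^3$. ∎

### 4.2 Tangent bundles

Here $\rho=1$. The two basic connections coincide, and $\nabla_XY=[X,Y]+\nabla^{\rm bas}_YX$. The choice of $\lambda$ and the octonionic frame below are those of [1]. The last step adapts É. Cartan's 3-form argument for compact Lie groups, see [12].

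*Proof of Theorem 1.4(3).*

• *Local statement.* By (2.3), $qJ(\mu,\nu,\chi X)=R_{\nabla^{\rm bas}}(\mu,\nu)X$. So (C1) makes $\nabla^{\rm bas}$ flat, and on $\mathbb R^n$ it has a parallel frame $(f_i)$. Define $\lambda=1-\widehat\Lambda$ by $\widehat\Lambda f_i=\partial_i$. By (2.3) and (3.1), $\widetilde\nabla^{\rm bas}=\widehat\Lambda\,\nabla^{\rm bas}\widehat\Lambda^{-1}$. Thus $\widetilde\nabla^{\rm bas}\partial_i=0$, and hence $\widetilde\nabla_{\partial_i}\partial_j=0$.

• *Existence on $N=\mathbb S^7$.* Right multiplication by a unit octonion $z$ is an isometry taking $1$ to $z$. It identifies $\mathrm T_1N=\mathbb R^7$ with $\mathrm T_zN$, so we obtain a coframe $\theta\in\Omega^1(N;\mathbb R^7)$. Consider the trivial Lie algebroid
$$\mathcal E=\mathrm TN\oplus(N\times\mathbb R^7),\qquad [(X,v),(Y,w)]=([X,Y],\,Xw-Yv),\qquad \pi(X,v)=X .$$
It is an envelope of $E=\mathrm TN\oplus0$ with $J=0$, and $\chi X=(X,\theta X)$ is a splitting. For $\kappa=g=\sum_a\theta^a\otimes\theta^a$, both $\kappa_K$ and $g_{\mathcal E}$ are the Euclidean product of the second components, which is $E$-invariant. Proposition 2.3 gives a CYMH GT.

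• *No CYMH GT on $\mathrm T\mathbb S^7$ is pre-classical.* Suppose that $\nabla$ is flat, and let $\mathfrak g$ be the space of parallel vector fields. Since $\mathbb S^7$ is simply connected, a basis of $\mathfrak g$ is a global frame. By (C1), $\mathfrak g$ is a Lie algebra. For $\mu\in\mathfrak g$ we have $\nabla^{\rm bas}_\mu=\mathcal L_\mu$, so $\mu$ is a Killing field by (C3). By Stokes' theorem,
$$\langle\mu,\nu\rangle=\int_{\mathbb S^7}g(\mu,\nu)\,\mathrm{dvol}_g$$
is therefore an $\mathrm{ad}$-invariant scalar product on $\mathfrak g$.

Let $(e_a)$ be an orthonormal basis with dual coframe $(e^a)$, and let $\star$ be the Hodge star of the $\mathfrak g$-invariant metric $\sum_ae^a\otimes e^a$. On forms with constant coefficients,
$$\mathrm d=\tfrac12\sum_ae^a\wedge\mathcal L_{e_a},$$
because both sides are graded derivations which agree on each $e^b$. So $\mathfrak g$-invariant forms with constant coefficients are closed.

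This applies to the 3-form given by $\varphi(\mu,\nu,\sigma)=\langle[\mu,\nu],\sigma\rangle$ on $\mathfrak g$, and to $\star\varphi$. Since $H^3(\mathbb S^7)=0$, the form $\varphi$ is exact. Hence $\int\varphi\wedge\star\varphi=0$ and $\varphi=0$. So $\mathfrak g$ is abelian and $e^1$ is closed, thus $e^1=\mathrm df$ for some function $f$. Then $e^1$ vanishes at a maximum of $f$, a contradiction. ∎

### 4.3 Direct products

*Proof of Theorem 1.4(4).* By parts (2) and (3), choose $\lambda^1$ and $\lambda^2$ which make the connections $\nabla^1$ and $\nabla^2$ of the factors flat. Put $\lambda=\lambda^1\times\lambda^2$, so that $\Lambda=\Lambda^1\times\Lambda^2$ is invertible. If $X$ and $\mu$ come from different factors, every term on the right of (3.2) vanishes. If they come from the same factor, (3.2) is the formula for that factor. So $\widetilde\nabla=\widetilde\nabla^1\times\widetilde\nabla^2$, which is flat. ∎

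## 5 Future works

For a general Lie algebroid, the search for a pre-classical representative is a search for a splitting of one fixed envelope whose connection (2.1) is flat. We have treated this only in the cases of Theorem 1.4. In particular, we do not address the conjecture on direct products in [1, §5.3].

## List of References

[1] S.-R. Fischer, *Geometry of curved Yang-Mills-Higgs gauge theories*, Ph.D. thesis, Geneva and Lyon, 2021, arXiv:2104.02175.

[2] A. Kotov and T. Strobl, *Curving Yang-Mills-Higgs gauge theories*, Phys. Rev. D 92 (2015), 085032, arXiv:1510.07654.

[3] K. C. H. Mackenzie, *General Theory of Lie Groupoids and Lie Algebroids*, Cambridge University Press, 2005.

[4] S.-R. Fischer, M. Jalali Farahani, H. Kim and C. Saemann, *Adjusted Connections I: Differential Cocycles for Principal Groupoid Bundles with Connection*, arXiv:2406.16755.

[5] S.-R. Fischer, *Extension of algebroids Part I: The Construction*, arXiv:2506.01772.

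[6] S.-R. Fischer, *Integrating curved Yang-Mills gauge theories*, arXiv:2210.02924.

[7] P. J. Higgins and K. C. H. Mackenzie, *Algebraic constructions in the category of Lie algebroids*, J. Algebra 129 (1990), 194–230.

[8] For the related view of fields as bundle maps $\mathrm TM\to E$ with gauge transformations of the form (1.1): M. Bojowald, A. Kotov and T. Strobl, *Lie algebroid morphisms, Poisson sigma models, and off-shell closed gauge symmetries*, J. Geom. Phys. 54 (2005), 400–426.

[9] C. Mayer and T. Strobl, *Lie algebroid Yang-Mills with matter fields*, J. Geom. Phys. 59 (2009), 1613–1623.

[10] M. Crainic and O. Yudilevich, *Lie Pseudogroups à la Cartan*, arXiv:1801.00370.

[11] T. Voronov, *On a non-Abelian Poincaré lemma*, arXiv:0905.0287.

[12] C. Chevalley and S. Eilenberg, *Cohomology theory of Lie groups and Lie algebras*, Trans. Amer. Math. Soc. 63 (1948), 85–124.
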